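\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\GW}{\mathrm{GW}}

\title{Soft Tree Containment and Hybridization Number\\ on Networks of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tree Containment is the problem of deciding whether a phylogenetic network $N$ displays a tree $T$. In its soft version the polytomies of $T$ may be resolved, and in the symmetric soft version those of $N$ may be resolved too. For networks of treewidth $w$, the best known bound was $2^{O(w^2)}|N|$, for binary inputs only. The symmetric version was conjectured to be W[1]-hard even for the larger parameter scanwidth.

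We solve firm and soft Tree Containment in $2^{O(w\log w)}|N|$ time, with no restriction on any degree. The exponent is optimal under the $k\times k$ Clique Hypothesis. We solve the symmetric version in $2^{O(s\log s)}|N|^{O(1)}$ time on a tree extension of width $s$, and show that it is fixed-parameter tractable in the scanwidth even if no extension is given. This refutes the conjecture unless $\mathrm{FPT}=\mathrm{W}[1]$. At treewidth three the symmetric version is NP-complete. Finally, small width does not make networks easy to construct: Hybridization Number is W[1]-hard in the treewidth of an optimal network, already for four binary trees. This answers a question of van Iersel, Jones and Weller.
\end{abstract}

\section{Introduction}

When species hybridize or exchange genes, different parts of their genomes follow different trees. A rooted phylogenetic network records all these histories in one directed acyclic graph. A gene tree is displayed by the network if it appears after each reticulation has been told which parent to inherit from. Two computational problems follow. Tree Containment verifies a network, by asking whether it displays a given tree. Hybridization Number constructs one, by asking for a network with the fewest reticulations that displays several given trees. Both are NP-hard~\cite{kanj,bs}. Tree Containment is polynomial on several restricted classes, including binary tree-child and reticulation-visible networks~\cite{viss,gunawan,weller}.

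Estimated gene trees are seldom binary, because weakly supported edges are contracted. Firm display treats the resulting polytomies as facts. Soft display lets the network resolve them, and symmetric soft display, introduced by Bentert, Mal\'{\i}k and Weller~\cite{bmw,bw}, also lets the tree resolve the polytomies of the network. The soft problems are NP-hard on reticulation-visible networks. Ugurlu and Zhang~\cite{uz} recently solved both in polynomial time on tree-child networks of arbitrary degrees, and asked about tractability beyond that class.

For networks outside such classes, the main tools are width parameters. Janssen et al.~\cite{jjksw} used monadic second-order logic to show that unrooted Tree Containment is fixed-parameter tractable (FPT) in the treewidth $w$ of the network. Van Iersel, Jones and Weller~\cite{ijw23} gave an explicit algorithm for rooted binary inputs that takes $2^{O(w^2)}|N|$ time. They later obtained the exponent $O(s\log s)$ for the scanwidth $s\ge w$, given a tree extension, together with a conditional lower bound of the same order~\cite{ijw26}. This left a gap between $w\log w$ and $w^2$. For symmetric soft display, Bruchhold and Weller~\cite{bruchhold} gave an algorithm that is exponential in the scanwidth and in the maximum outdegrees of both inputs. They left open whether the dependence on the outdegrees can be removed. A conjecture of Bruchhold, reported in~\cite{ijw26}, says that it cannot: the problem should be W[1]-hard in the scanwidth alone.

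Less is known about construction. Hybridization Number on binary trees is FPT in the number of reticulations~\cite{il}. Whether it is FPT in the treewidth of the output network was posed as an open problem in~\cite{ijw23}.

Our approach describes soft display by labelling the vertices of $N$ with vertices of $T$. A dynamic program cannot afford to remember these labels. It remembers short-lived names for them instead. To bound the number of names in use at one time, we join every vertex of $T$ to its image in $N$ through a leaf, along routes that overlap very little. These routes are modelled on the principal paths of the lineage-taxon encoding~\cite{zhang,uz}. Our contributions are the following.

\begin{itemize}
\item Algorithm for bounded treewidth. Firm and soft Tree Containment are solvable in $2^{O(w\log w)}|N|$ time for arbitrary networks and trees (Theorem~\ref{thm:tw}). This improves the bound of~\cite{ijw23} even for binary inputs. No decomposition has to be supplied.

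\item Algorithms for symmetric soft display. The symmetric problem is solvable in $2^{O(s\log s)}|N|^{O(1)}$ time on a tree extension of width $s$ (Theorem~\ref{thm:sw}). It is also FPT in the treewidth plus the largest outdegree inside a biconnected component (Theorem~\ref{thm:block}), and hence in the scanwidth alone (Corollary~\ref{cor:sw}). This settles the question of~\cite{bruchhold} and the conjecture.

\item Hardness of symmetric soft display. The symmetric problem is NP-complete on reticulation-visible networks of treewidth at most three (Theorem~\ref{thm:np}). Thus treewidth separates the two notions of soft display.

\item Hardness of construction. Hybridization Number for four binary trees is W[1]-hard in the treewidth of an optimal network, and also in its scanwidth (Theorem~\ref{thm:hn}).
\end{itemize}

Table~\ref{tab} summarizes the bounds for containment. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:char} characterizes display by labellings. Section~\ref{sec:tw} gives the treewidth algorithm, Section~\ref{sec:sym} treats the symmetric variant, and Section~\ref{sec:hn} treats construction. Section~\ref{sec:disc} lists what remains open. Three proofs are deferred to the appendix.

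\begin{table}[H]
\centering\small
\caption{Earlier and new bounds for Tree Containment. Here $w$ is the treewidth of $N$, $s$ is the width of a given tree extension, $\Delta_N$ and $\Delta_T$ are the maximum outdegrees, and $\delta$ is the maximum outdegree of $N$ inside a block.}
\label{tab}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
 & Display & Restriction & Time\\
\midrule
\cite{uz} & soft, symmetric & $N$ tree-child & polynomial\\
\cite{ijw23} & firm & $N$, $T$ binary & $2^{O(w^2)}|N|$\\
\cite{ijw26} & firm & & $2^{O(s\log s)}|N|^{O(1)}$\\
\cite{bruchhold} & symmetric & & $2^{O(\Delta_T(s+\Delta_N)\log(s+\Delta_N))}|N|^{O(1)}$\\
\midrule
Thm.~\ref{thm:tw} & firm, soft & & $2^{O(w\log w)}|N|$\\
Thm.~\ref{thm:sw} & symmetric & & $2^{O(s\log s)}|N|^{O(1)}$\\
Thm.~\ref{thm:block} & symmetric & & $2^{O(w\delta\log(w\delta))}|N|^{O(1)}$\\
Thm.~\ref{thm:np} & symmetric & $w\le3$ & NP-complete\\
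\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a set of at least two taxa. A \emph{network} on $X$ is a finite directed acyclic graph $N$ without parallel edges that has a unique source $\rho$, the \emph{root}, and in which the taxa are distinct sinks. We write $|N|=|V(N)|+|E(N)|$. Degrees are unrestricted, and sinks that are not taxa are allowed. Hence our results also cover trees that omit some taxa of $N$: one forgets the labels of these taxa.

A network is \emph{phylogenetic} if every vertex other than the root is a \emph{leaf} (indegree one, outdegree zero), a \emph{tree node} (indegree one, outdegree at least two) or a \emph{reticulation} (indegree at least two, outdegree one). It is \emph{binary} if, moreover, all indegrees and outdegrees are at most two.

\subsection{Trees and clusters}

A \emph{tree} $T$ on $X$ is a rooted tree with leaf set $X$ in which every non-leaf vertex has at least two children. The \emph{cluster} $L_T(u)$ is the set of taxa below $u$, and $\C(T)$ is the set of all clusters. For $\varnothing\ne Y\subseteq X$, the \emph{restriction} $T|_Y$ is the tree on $Y$ whose clusters are the nonempty sets $C\cap Y$ with $C\in\C(T)$.

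Two sets \emph{overlap} if they intersect and neither contains the other. A family without overlapping members is \emph{laminar}. A tree is determined by its clusters, and the maximal laminar families of nonempty subsets of $X$ are the cluster sets of binary trees~\cite{ss}. A set is \emph{compatible} with $T$ if it overlaps no cluster of $T$.

\subsection{Tree display}

A \emph{switching} $f$ of $N$ chooses a parent $f(v)$ for each vertex $v\neq\rho$. The \emph{kept} edges $(f(v),v)$ form a spanning tree $f(N)$ rooted at $\rho$. Let $L_f(v)$ be the set of taxa reachable from $v$ in $f(N)$, and let $\C_f$ be the laminar family of the nonempty sets $L_f(v)$. We say that $N$
\begin{itemize}
\item \emph{(firmly) displays} $T$ if $\C(T)=\C_f$ for some $f$;
\item \emph{softly displays} $T$ if $\C(T)\subseteq\C_f$ for some $f$;
\item \emph{symmetrically softly displays} $T$ if $\C(T)\cup\C_f$ is laminar for some $f$.
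\end{itemize}
The second condition is the cluster characterization of~\cite{uz}; it says that $N$ displays a refinement of $T$. The third is usually stated through \emph{binary resolutions}, in which each vertex of outdegree at least three is replaced by a binary out-tree and each vertex of indegree at least three by a binary in-tree~\cite{bruchhold}. The two formulations agree. This is known for trees~\cite{bmw} and for tree-child networks~\cite{uz}, and Appendix~\ref{app:prelim} extends the argument.

\begin{lemma}\label{lem:resolve}
A phylogenetic network $N$ symmetrically softly displays $T$ if and only if some binary resolution of $N$ displays some binary resolution of $T$.
\end{lemma}

\subsection{Width parameters}

A \emph{tree decomposition} of a graph assigns a bag $\beta_t$ of vertices to each node $t$ of a tree. The ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty connected set. It follows that the nodes whose bags meet a connected vertex set are connected. The width is the largest bag size minus one, and the \emph{treewidth} $\tw$ is the least width. Edge directions are ignored. We use the following theorem of Korhonen~\cite{korhonen}: given an $n$-vertex graph and an integer $k$, one can, in $2^{O(k)}n$ time, find a tree decomposition of width at most $2k+1$ or conclude that the treewidth exceeds $k$.

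A \emph{tree extension} of $N$ is a rooted tree $\Gamma$ on $V(N)$ in which the tail of every edge of $N$ is an ancestor of its head. Let $V_v$ be the vertex set of the subtree of $\Gamma$ rooted at $v$, and let $\GW(v)$ be the set of edges of $N$ that enter $V_v$. No edge of $N$ leaves $V_v$. The width of $\Gamma$ is $\max_v|\GW(v)|$, and the \emph{scanwidth} of $N$ is the least width of a tree extension~\cite{bsw}. The treewidth is at most the scanwidth: take as the bag of $v$ the vertex $v$ and the tails of $\GW(v)$. In running times, $w$ and $s$ are taken to be at least two.

\section{The labelling characterization}\label{sec:char}

A \emph{model} of $T$ in $N$ is a switching $f$ together with a map $\varphi:V(N)\to V(T)$ such that:
\begin{enumerate}
\item[(M1)] $\varphi(x)=x$ for every taxon $x$.
\item[(M2)] For each kept edge $(v',v)$, either $\varphi(v')=\varphi(v)$, or $(\varphi(v'),\varphi(v))$ is an edge of $T$. In the second case, $(v',v)$ \emph{represents} this edge.
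\item[(M3)] Each edge of $T$ is represented by at most one kept edge.
\end{enumerate}
The model is \emph{firm} if, in addition:
\begin{enumerate}
\item[(M4)] For each $u\in V(T)$, the kept edges that represent edges leaving $u$ have a common tail.
\end{enumerate}
A model is thus a rooted minor model, in line with a remark in~\cite{bruchhold}. The point of this form is that connectivity is not among the conditions.

\begin{lemma}[Labelling characterization]\label{lem:model}
$N$ softly displays $T$ if and only if $T$ has a model in $N$, and $N$ displays $T$ if and only if $T$ has a firm model. In every model, each edge of $T$ is represented, and each set $\varphi^{-1}(u)$ induces a nonempty subtree of $f(N)$.
\end{lemma}

\begin{proof}
Let $(f,\varphi)$ be a model. Along the path of $f(N)$ from $\rho$ to a taxon $x$, the labels trace the path of $T$ from $\varphi(\rho)$ to $x$. As this holds for all $x$, $\varphi(\rho)$ is the root of $T$. So the path to $x$ contains representatives of exactly the edges of $T$ above $x$. In particular, every edge of $T$ has a unique representative. Let $v_u$ be the head of the representative of the edge entering $u$, and put $v_u=\rho$ for the root. Then $L_f(v_u)=L_T(u)$, so $\C(T)\subseteq\C_f$. Walking up $f(N)$ from a vertex labelled $u$, the label stays $u$ until $v_u$ is reached. Hence $\varphi^{-1}(u)$ induces a subtree.

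Assume (M4), and let $\varphi(v)=u$. If $u$ is a taxon, then $L_f(v)\subseteq\{u\}$. Otherwise $L_f(v)=L_T(u)$ if $v$ reaches the common tail in $f(N)$, and $L_f(v)=\varnothing$ if it does not. Thus $\C_f=\C(T)$.

Conversely, let $\C(T)\subseteq\C_f$. If $L_f(v)\neq\varnothing$, let $\varphi(v)$ be the lowest vertex of $T$ whose cluster contains $L_f(v)$. Otherwise put $\varphi(v)=\varphi(f(v))$, proceeding from the root. Then (M1) holds. Let $(v',v)$ be a kept edge with $\varphi(v')\ne\varphi(v)=u$. Then $L_f(v)\neq\varnothing$ and $L_f(v')\not\subseteq L_T(u)$, so $u$ has a parent $u'$. Fix $x\in L_f(v)$. Both $L_T(u)$ and $L_T(u')$ are clusters of vertices on the path of $f(N)$ from $\rho$ to $x$. A vertex with cluster $L_T(u)$ cannot be at or above $v'$. Hence $L_f(v)=L_T(u)$, and $v$ is the highest vertex with this cluster. A vertex with cluster $L_T(u')$ must then be at or above $v'$, which gives $\varphi(v')=u'$. This proves (M2), and (M3) holds because $u$ determines $v$. If $\C_f=\C(T)$, then $L_f(v')=L_T(u')$. Since its child $v$ has a smaller nonempty cluster, $v'$ is the lowest vertex with this cluster. This gives (M4).
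\end{proof}

The \emph{display graph} $D$ is the union of $N$ and $T$, where the two graphs share the taxa and no other vertex. The next bound is due to Janssen et al.~\cite{jjksw} for firm display of binary trees. Their argument is not affected by polytomies.

\begin{lemma}\label{lem:display}
If $T$ has a model in $N$, then $\tw(D)\le2\,\tw(N)+1$.
\end{lemma}

\begin{proof}
In a tree decomposition of $N$, add $\varphi(v)$ to every bag that contains $v$. A vertex $u$ of $T$ then lies in the bags that met the connected set $\varphi^{-1}(u)$. The ends of an edge of $T$ lie in every bag that contains the ends of its representative.
\end{proof}

From now on we extend $\varphi$ to $V(D)$ by $\varphi(u)=u$ for $u\in V(T)$. For a non-leaf vertex $u$, the set $\varphi^{-1}(u)$ is then disconnected, and its two parts may be far apart in $D$. The following lemma reconnects all these sets simultaneously.

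\begin{lemma}[Threads]\label{lem:threads}
For every model there are connected sets $Z_u\subseteq V(D)$, $u\in V(T)$, such that $\varphi^{-1}(u)\subseteq Z_u$ and every vertex of $D$ lies in at most two of them.
\end{lemma}

\begin{proof}
At each non-leaf vertex of $T$, call one child \emph{first} and another \emph{second}. For a non-leaf vertex $u$, let $Q_u$ be the path that starts at $u$, moves to its second child, and then follows first children down to a taxon. For a taxon $u$, let $Q_u=\{u\}$. If $y\in Q_u$ and $y\ne u$, then $u$ is the parent of the lowest vertex at or above $y$ that is not a first child. So each vertex of $T$ lies on at most two of these paths.

Put $Z_u=\varphi^{-1}(Q_u)$. Its vertices in $T$ form the path $Q_u$. Its vertices in $N$ form a connected set, by Lemma~\ref{lem:model}. The two parts share the taxon at the end of $Q_u$.
\end{proof}

\section{Soft display of a tree in a network of bounded treewidth}\label{sec:tw}

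Fix a rooted tree decomposition of $D$ with bags of size at most $b$. By duplicating bags, we may assume the following. Each node has at most two children. Each edge $e$ of $D$ has a \emph{home} node $h(e)$, whose bag contains both ends of $e$, and no node is the home of two edges. The number of nodes is $O(|D|)$.

\subsection{Sketches}

A \emph{sketch} consists of four objects. The first is a switching $f$. The second is a finite directed multigraph $\Omega$, whose vertices and arcs are both called \emph{tokens}. The third assigns to each token $\omega$ a nonempty connected set $S(\omega)$ of nodes of the decomposition, its \emph{span}. The fourth is a map $\theta$. It sends each vertex of $D$ to a vertex of $\Omega$. It sends each edge of $T$, and each kept edge of $N$ whose ends have different images, to an arc of $\Omega$. We require:
\begin{enumerate}
\item[(S1)] The span of an arc is contained in the spans of both its ends.
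\item[(S2)] $t\in S(\theta(z))$ for all $z\in\beta_t$, and $h(e)\in S(\theta(e))$ whenever $\theta(e)$ is defined.
\item[(S3)] If $e=(y,z)$ and $\theta(e)$ is defined, then $\theta(e)$ goes from $\theta(y)$ to $\theta(z)$.
\item[(S4)] Each vertex of $\Omega$ is the image of exactly one vertex of $T$. Each arc is the image of exactly one edge of $T$ and of at most one edge of $N$.
\end{enumerate}
The \emph{load} of a sketch is the largest number of tokens whose spans share a node.

\begin{lemma}\label{lem:sketch}
Every sketch yields a model with the same switching. If a model exists, then a sketch of load at most $6b$ exists.
\end{lemma}

\begin{proof}
By (S3) and (S4), $\theta$ restricts to an isomorphism from $T$ to $\Omega$. Identify the two graphs, and let $\varphi$ be the restriction of $\theta$ to $V(N)$. Then (M1) holds because the taxa belong to both $N$ and $T$, and (M2) and (M3) follow from (S3) and (S4).

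Given a model, take $\Omega=T$. Let $\theta$ be $\varphi$ on vertices and the identity on $E(T)$, and let it send each representative to the edge it represents. Then (S3) and (S4) hold. Let $\sigma(u)$ be the connected set of nodes whose bags meet the set $Z_u$ of Lemma~\ref{lem:threads}. For an edge $(u',u)$ and a vertex $u$ of $T$, put
\[
S((u',u))=\sigma(u),\qquad S(u)=\sigma(u)\cup\bigcup_{c\text{ child of }u}\sigma(c).
\]
The set $S(u)$ is connected, since $h((u,c))\in\sigma(u)\cap\sigma(c)$. Condition (S1) is immediate. For (S2), every vertex $z$ lies in $Z_{\varphi(z)}$, and an edge with image $(u',u)$ has its head in $Z_u$. Finally, a node lies in $\sigma(u)$ for at most $2b$ vertices $u$. Each such $u$ accounts for at most three tokens: $u$, its parent, and the edge between them.
\end{proof}

\subsection{States}

Let $K=6b$. In a sketch of load at most $K$, the tokens can be given \emph{names} in $\{1,\dots,K\}$ so that tokens with intersecting spans have different names. To see this, name the tokens greedily, by increasing depth of the top nodes of their spans. An earlier span that meets $S(\omega)$ contains the top node of $S(\omega)$, so a name is always free.

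A state records what a named sketch looks like from one node. Each edge of $D$ is \emph{counted} at its home, and each vertex at the highest node whose bag contains it. A \emph{state} at $t$ consists of:
\begin{enumerate}
\item[(a)] a directed multigraph $\Omega_t$ whose vertices and arcs are distinct names;
\item[(b)] a set $U_t$ of these names, those that continue to the parent of $t$, which contains the ends of each of its arcs and is empty at the root;
\item[(c)] a map $\theta_t:\beta_t\to V(\Omega_t)$;
\item[(d)] if $t=h(e)$, a bit saying whether $e$ is kept (for $e\in E(N)$), and an arc $\theta_t(e)$ of $\Omega_t$ from the image of the tail of $e$ to the image of its head, present exactly if $e\in E(T)$ or $e$ is kept and these images differ;
\item[(e)] counters with values in $\{0,1\}$: a \emph{$T$-counter} for each name of $\Omega_t$, an \emph{$N$-counter} for each arc name, and a \emph{parent counter} for each vertex of $N$ in $\beta_t$.
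\end{enumerate}
The counters refer to the vertices and edges counted at $t$ or below it. They give, respectively, the number of vertices or edges of $T$ mapped to the token, the number of edges of $N$ mapped to the token, and the number of kept edges entering the vertex. A state at $t$ and states at its children are \emph{consistent} if the following hold.
\begin{enumerate}
\item[(C1)] For each child $t'$, every name in $U_{t'}$ occurs in $\Omega_t$, as a vertex if it is a vertex of $\Omega_{t'}$, and otherwise as an arc with the same ends. For $z\in\beta_t\cap\beta_{t'}$, we have $\theta_t(z)=\theta_{t'}(z)\in U_{t'}$.
\item[(C2)] Each counter at $t$ equals the contribution of the vertices and edges counted at $t$, plus the corresponding counters of the children. A child $t'$ contributes only for names in $U_{t'}$ and for vertices in $\beta_{t'}$.
\item[(C3)] Every name of $\Omega_t$ outside $U_t$ has $T$-counter $1$. Every vertex $v\ne\rho$ of $N$ that is counted at $t$ has parent counter $1$.
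\end{enumerate}

\begin{lemma}\label{lem:states}
A sketch of load at most $K$ exists if and only if one can choose a state at every node so that each node is consistent with its children. Each node has $2^{O(b\log b)}$ states.
\end{lemma}

\begin{proof}
Given a named sketch, let $\Omega_t$ consist of the tokens whose spans contain $t$, and let $U_t$ consist of those whose spans also contain the parent of $t$. Read (c)--(e) from the sketch. By (S1) and (S2), these are states and they satisfy (C1). By (S2), everything mapped to a token is counted inside its span. Likewise, every edge entering $v$ is counted at a node whose bag contains $v$. This gives (C2), and (C3) follows from (S4) and from $f$ being a switching.

Conversely, take consistent states. Consider the pairs $(t,i)$ with $i$ a name of $\Omega_t$, and identify $(t',i)$ with $(t,i)$ whenever $t'$ is a child of $t$ and $i\in U_{t'}$. Let the classes be the tokens. The nodes that occur in a class form a connected set, which is its span, and the load is at most $K$. By (b) and (C1), the ends of an arc token do not depend on the node at which they are read. This defines $\Omega$ and gives (S1). By (C1), the maps $\theta_t$ combine into one map $\theta$, and (S2) and (S3) hold by (c) and (d). By (C2), the counters at the top of a span count all preimages of the token. So (S4) follows from (C3) and from the range of the counters. In the same way, exactly one kept edge enters each vertex $v\neq\rho$ of $N$.

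There are at most $(K^2+2)^K$ choices for (a), at most $K^b$ for (c), and $2^{O(K)}$ for the rest.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[H]
\caption{Soft Tree Containment for an arbitrary network and tree.}\label{alg:tw}
\begin{algorithmic}
\State run Korhonen's algorithm on $N$ for $k=1,2,\dots$ until it returns a decomposition; let $w'$ be its width;
\State run Korhonen's algorithm on $D$ with $k=2w'+1$; \textbf{if} it reports $\tw(D)>k$ \textbf{then} return `No';
\For{each node $t$ of the decomposition of $D$, from the leaves to the root}
\State store each state at $t$ that is consistent with some choice of stored states at the children of $t$;
\EndFor
\State \textbf{if} no state is stored at the root \textbf{then} return `No';
\State trace back one state per node, and return `Yes' and the switching formed by the kept edges.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Correctness of Algorithm~\ref{alg:tw}]\label{thm:tw}
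For a network $N$ of treewidth at most $w$ and a tree $T$, Algorithm~\ref{alg:tw} decides whether $N$ softly displays $T$, and if so returns a switching $f$ with $\C(T)\subseteq\C_f$. It runs in $2^{O(w\log w)}|N|$ time. Firm display can be decided within the same bound.
\end{theorem}

\begin{proof}
We have $\tw(N)\le w'\le2w+1$. The first rejection is correct by Lemmas~\ref{lem:model} and~\ref{lem:display}. Otherwise $b=O(w)$, and correctness follows from Lemmas~\ref{lem:model}, \ref{lem:sketch} and~\ref{lem:states}. At each of the $O(|D|)=O(|N|)$ nodes, we test $2^{O(b\log b)}$ triples of states, each in time polynomial in $b$.

For firm display, add to each state a set of \emph{marked} vertices of $N$ in the bag, on which adjacent nodes must agree. In (d), require that the tail of an edge $e$ of $N$ is marked whenever $\theta_t(e)$ is present. Give each vertex name one more counter in $\{0,1\}$, for the number of marked vertices mapped to it. Consistent states now yield a model that satisfies (M4). A firm model yields consistent states if we mark the tails of the representatives. The number of states grows by a factor $2^{O(b)}$.
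\end{proof}

The lower bound of~\cite{ijw26} matches this exponent. It was stated under the Exponential Time Hypothesis, which has since been reported false; see~\cite{mit}. We therefore record a direct reduction from a problem that is still believed to be hard. In \emph{$k\times k$ Permutation Clique}, one is given a graph on $\{1,\dots,k\}^2$ and asks for a permutation $\pi$ such that the vertices $(i,\pi(i))$ form a clique. Lokshtanov, Marx and Saurabh~\cite[Section~2]{lms} show that a $2^{o(k\log k)}$-time algorithm for it gives one for $k\times k$ Clique, where $\pi$ may be any map. The $k\times k$ Clique Hypothesis~\cite{szeider} asserts that no such algorithm exists.

\begin{proposition}\label{prop:lower}
If firm or soft Tree Containment is solvable in $2^{o(w\log w)}|N|^{O(1)}$ time, then $k\times k$ Permutation Clique is solvable in $2^{o(k\log k)}$ time.
\end{proposition}

The proof, in Appendix~\ref{app:tw}, encodes a permutation by disjoint paths, an idea that comes from~\cite{lms}.

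\section{The symmetric variant}\label{sec:sym}

Call a switching $f$ \emph{good} if every set $L_f(v)$ is compatible with $T$. Since $\C(T)$ and $\C_f$ are laminar, $N$ symmetrically softly displays $T$ if and only if it has a good switching. Lemma~\ref{lem:display} has no analogue for good switchings, so a different argument is needed.

\subsection{Signatures}

Let $Y\subseteq X$, let $F$ be a finite index set, and let $*$ be one further index. Let $\mathcal P=(P_i)_{i\in F\cup\{*\}}$ be a partition of $Y$, where parts may be empty. The \emph{signature} of $\mathcal P$ is the set of triples
\[
\bigl(\,C\setminus Y,\ \{i:P_i\cap C\neq\varnothing\},\ \{i:P_i\not\subseteq C\}\,\bigr),\qquad C\in\C(T).
\]
It forgets which clusters inside $Y$ produced the triples. This is what removes the dependence on the outdegrees of $T$.

\begin{lemma}\label{lem:exchange}
Let $W\subseteq X\setminus Y$ and $I\subseteq F\cup\{*\}$. Whether $A=W\cup\bigcup_{i\in I}P_i$ is compatible with $T$ depends only on $W$, $I$ and the signature of $\mathcal P$.
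\end{lemma}

\begin{proof}
Let $(C',I_1,I_2)$ be the triple of a cluster $C$. Then $A$ meets $C$ if and only if $W$ meets $C'$ or $I$ meets $I_1$. We have $A\subseteq C$ if and only if $W\subseteq C'$ and $I\cap I_2=\varnothing$. We have $C\subseteq A$ if and only if $C'\subseteq W$ and $I_1\subseteq I$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose that $Y$ is a union of at most $s$ sets compatible with $T$, and that $q=|F|\le s$. The partitions of $Y$ in which $P_i$ is compatible with $T$ for all $i\in F$ have at most $(2s)^{O(q)}$ signatures. For $q=0$ they have one.
\end{lemma}

\begin{proof}
For $q=0$ there is only one partition. Let $q\ge1$, and fix which parts are empty, in one of $2^{q+1}$ ways.

We first treat the clusters $C\not\subseteq Y$, so assume $Y\ne X$. The \emph{port} of $y\in Y$ is the lowest ancestor of $y$ in $T$ whose cluster is not contained in $Y$. All taxa of a compatible set $P\subseteq Y$ have the same port. Indeed, let $u$ be the port of one of them. Then $L_T(u)$ meets $P$ and is not contained in $P$, so it contains $P$. Hence the port of every other taxon of $P$ is at or below $u$, and equality follows by symmetry. In particular, $Y$ has at most $s$ ports.

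If $L_T(u)\not\subseteq Y$, then $y\in Y$ lies in $L_T(u)$ if and only if its port is at or below $u$. So the triples of these clusters are determined by the set of ports of each part. The nonempty parts indexed by $F$ have one port each, which gives at most $s^q$ choices. Every port not used by these parts is a port of $P_*$. This leaves at most $2^q$ choices for the ports of $P_*$.

For a cluster $C\subseteq Y$, let $J(C)=\{i\in F:P_i\cap C\neq\varnothing\}$. These sets form a laminar family. This is clear for nested clusters. If disjoint clusters $C$ and $C'$ both meet $P_i$, then neither contains $P_i$, so both lie in $P_i$, and $J(C)=J(C')=\{i\}$. A laminar family on $F$ has at most $2q$ members and is described by a forest, so there are $(2q)^{O(q)}$ such families.

If $|J(C)|\ge2$, then $C$ lies in no part, so it contains $P_i$ for every $i\in J(C)$. Hence the triple of $C$ is determined by $J(C)$ and three bits: whether $P_*$ meets $C$, whether $P_*\subseteq C$, and, if $J(C)=\{i\}$, whether $P_i\subseteq C$. For each member $J$ of the family there are thus at most $2^8$ possible sets of triples. Multiplying the numbers of choices proves the lemma.
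\end{proof}

\subsection{The algorithm for bounded scanwidth}

Let $\Gamma$ be a tree extension of width $s$; its root is $\rho$. A \emph{partial switching} $g$ at $v$ chooses a parent for each vertex of $V_v\setminus\{\rho\}$. It determines $L_g(y)$ for all $y\in V_v$, and it is \emph{good} if all these sets are compatible with $T$.

Let $v\ne\rho$ and $Y_v=X\cap V_v$. Following $g$ upwards from a taxon of $Y_v$, we leave $V_v$ through an edge $e\in\GW(v)$. Let $P_e$ be the set of taxa that leave through $e$. It is empty or equals the set $L_g$ of the head of $e$. So if $g$ is good, the sets $P_e$ partition $Y_v$ into at most $s$ compatible sets.

Let $F_v$ consist of the edges of $\GW(v)$ whose tail is not the parent of $v$ in $\Gamma$. Let $P_*$ be the union of the $P_e$ over the other edges of $\GW(v)$. The \emph{signature} of $g$ is the signature of $(P_i)_{i\in F_v\cup\{*\}}$. The sets $F_c$ of the children $c$ of a vertex $v$ in $\Gamma$ are disjoint subsets of $\GW(v)$. Hence
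\begin{equation}\label{eq:sum}
\sum_{c}|F_c|\le s,
\end{equation}
however many children $v$ has. This is what removes the dependence on the outdegrees of $N$.

\begin{algorithm}[H]
\caption{Symmetric Soft Tree Containment on a tree extension $\Gamma$.}\label{alg:sw}
\begin{algorithmic}
\For{each vertex $v$, from the leaves of $\Gamma$ to $\rho$}
\State form all \emph{candidates}: one member of $R_c$ for each child $c$ of $v$ in $\Gamma$, and a parent of $v$ if $v\neq\rho$;
\State discard the candidates $g$ for which $L_g(v)$ is not compatible with $T$;
\State \textbf{if} $v\neq\rho$ \textbf{then} let $R_v$ contain one remaining candidate of each signature;
\EndFor
\State return `Yes' and a remaining candidate at $\rho$ if there is one, and `No' otherwise.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Correctness of Algorithm~\ref{alg:sw}]\label{thm:sw}
Given a network $N$, a tree $T$ and a tree extension of $N$ of width $s$, Algorithm~\ref{alg:sw} decides whether $N$ symmetrically softly displays $T$. It runs in $2^{O(s\log s)}|N|^{O(1)}$ time.
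\end{theorem}

\begin{proof}
By induction, every remaining candidate is good. So the answer `Yes' is correct.

Let $f$ be a good switching and $v\ne\rho$. Replace $f$ on $V_v$ by a good partial switching with the same signature. We claim that the result is good. Only the vertices $y\notin V_v$ need checking. For these, $L_f(y)=W\cup\bigcup_{i\in I}P_i$, where $W=L_f(y)\setminus Y_v$ and $I$ is the set of indices whose tail is reachable from $y$ in $f(N)$; the tail of $*$ is the parent of $v$ in $\Gamma$. No edge leaves $V_v$, so the replacement changes neither $W$ nor $I$. The claim now follows from Lemma~\ref{lem:exchange}.

We show by induction on $v\neq\rho$ that every good switching can be changed inside $V_v$ into a good switching whose restriction to $V_v$ lies in $R_v$. Apply the induction hypothesis to the children of $v$, one after another. The restriction to $V_v$ is then a remaining candidate. By the claim, it can be replaced by the member of $R_v$ with the same signature. Applying this to the children of $\rho$ shows that the algorithm answers `Yes' if a good switching exists.

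By Lemma~\ref{lem:count}, $|R_c|\le(2s)^{O(|F_c|)}$. A vertex has at most $s$ parents, so by~\eqref{eq:sum} it has at most $s\,(2s)^{O(s)}$ candidates. Signatures are computed and compared in polynomial time.
\end{proof}

\subsection{Treewidth and outdegrees inside blocks}

A \emph{block} of $N$ is a bridge or a maximal $2$-connected subgraph of the underlying undirected graph. Let $\delta$ be the largest number of edges of one block that leave one vertex.

\begin{theorem}\label{thm:block}
Symmetric soft display can be decided in $2^{O(w\delta\log(w\delta))}|N|^{O(1)}$ time on networks of treewidth at most $w$.
\end{theorem}

The proof is in Appendix~\ref{app:sym}. It separates the blocks, replaces each vertex by a gadget that contains all its useful resolutions, and applies Theorem~\ref{thm:tw}. Gadgets for the resolutions of a vertex were used in~\cite{bruchhold}. Ours are built from $T$, so that their width does not depend on the number of taxa attached to the vertex outside the block.

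\begin{corollary}\label{cor:sw}
Symmetric soft display can be decided in $2^{O(s^3\log s)}|N|^{O(1)}$ time on networks of scanwidth at most $s$, without a given tree extension.
\end{corollary}

\begin{proof}
As the treewidth is at most $s$, it suffices to show that $\delta\le s^2$. Take a tree extension of width at most $s$, a block $B$ and a vertex $v$ of $B$. The edges of $B$ leaving $v$ enter sets $V_c$ for children $c$ of $v$ in $\Gamma$, and at most $s$ of them enter each. Suppose that they enter at least two such sets. Then $B-v$ is connected, so each of these sets is entered by an edge of $B-v$. This edge belongs to $F_c$. By~\eqref{eq:sum}, there are at most $s$ such sets.
\end{proof}

\subsection{Hardness at treewidth three}

\begin{theorem}\label{thm:np}
Symmetric Soft Tree Containment is NP-complete on phylogenetic networks of treewidth at most three in which the child of every reticulation is a leaf. Such networks are reticulation-visible.
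\end{theorem}

\begin{proof}
A good switching is a certificate. We reduce from 3-SAT, where we may assume that every variable occurs at least twice. The taxa are $a_0$, $a_1$, a taxon $z_q$ for each clause $q$, and the occurrences of literals. Let $A_i$ be the set of occurrences of variable $i$. The clusters of $T$ are $X$, the singletons and the sets $A_i$.

The root of $N$ has children $h_0$ and $h_1$, and $a_j$ is a child of $h_j$. Each taxon $z_q$ is the child of a reticulation $r_q$. Let $o$ be an occurrence in clause $q$ that is true when its variable has value $j$. Give $h_{1-j}$ a new child $p_o$. Make $o$ the child of a reticulation $r_o$ with parents $h_j$ and $p_o$, and make $p_o$ a parent of $r_q$. Deleting $h_0$ and $h_1$ leaves a forest, so the treewidth is at most three.

Given a satisfying assignment, let $r_o$ keep $h_j$ if $o$ is true and $p_o$ otherwise. Let $r_q$ keep $p_o$ for a true occurrence $o$ in $q$. Each $A_i$ then lies entirely below $h_0$ or entirely below $h_1$, and all vertices other than $\rho$, $h_0$ and $h_1$ reach at most one taxon. So the switching is good.

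Conversely, let $f$ be good. The sets $L_f(h_0)$ and $L_f(h_1)$ partition $X$, and $L_f(h_j)$ contains $a_j\notin A_i$. By compatibility, each $A_i$ lies in one set $L_f(h_j)$. Give variable $i$ this value $j$. For a clause $q$, let $f(r_q)=p_o$. If $o$ were false, then $f(r_o)=p_o$, and $L_f(p_o)=\{o,z_q\}$ would overlap the set $A_i$ that contains $o$. So $o$ is true.
\end{proof}

\section{Construction of networks of bounded treewidth}\label{sec:hn}

For a connected graph $G$, let $r(G)=|E(G)|-|V(G)|+1$. For a network this is the \emph{reticulation number}. It does not increase when we pass to a connected subgraph. If deleting a set $A$ of edges leaves components $G_1,\dots,G_c$, then
\begin{equation}\label{eq:rank}
r(G)=|A|-c+1+\sum_i r(G_i).
\end{equation}
Hybridization Number asks for the least reticulation number of a network that displays given trees on a common taxon set. A network that attains it is \emph{optimal}. All trees in this section are binary.

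We reduce from \emph{Unary Bin Packing}, which is W[1]-hard in the number of bins~\cite{jkms}. After padding with items of size one, an instance consists of positive integers $c_1,\dots,c_n$, $\kappa\geq2$ and $b$, written in unary, with $\sum_jc_j=\kappa b$. It asks for a partition of $\{1,\dots,n\}$ into $\kappa$ bins, each of total size $b$.

\begin{theorem}\label{thm:hn}
From such an instance one can compute, in polynomial time, four binary trees on the same taxa and an integer $k^*$ with the following properties.
\begin{enumerate}
\item[(i)] If a packing exists, then the trees have an optimal network that is binary, has reticulation number $k^*$, and has scanwidth and treewidth $O(\kappa)$.
\item[(ii)] Otherwise, every network that displays the four trees has reticulation number greater than $k^*$.
\end{enumerate}
Hence, unless $\mathrm{FPT}=\mathrm{W}[1]$, Hybridization Number on four binary trees cannot be solved in $g(w)|X|^{O(1)}$ time for any computable $g$, where $w$ is the least treewidth of an optimal network.
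\end{theorem}

Two of the trees will force the shape of the network. The other two will consist of pieces that fit into this shape only according to a packing. We first allow the trees to have different taxon sets, and remove this relaxation at the end.

\subsection{Forcing a network with two trees}

If a switching $f$ displays a tree, the paths of $f(N)$ from $\rho$ to the taxa of the tree form an \emph{embedding}. It is a subdivision of the tree together with a path from $\rho$ to its root. A \emph{chain} of a tree is a sequence of taxa $x_1,\dots,x_\ell$ whose parents $p_1,\dots,p_\ell$ are distinct and form a directed path in this order. The edges of this path are its \emph{spine}. The next lemma is a form of the pigeonhole argument behind chain reductions~\cite{il,iks}.

\begin{lemma}\label{lem:anchor}
Let $r(N)\le k$, and let $x_1,\dots,x_{k+2}$ be taxa. There is an edge of $N$, the \emph{anchor} of this sequence, that lies on the image of the spine in every embedding of every tree having this sequence as a chain.
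\end{lemma}

\begin{proof}
At most $k$ vertices have indegree at least two. Deleting the edges that enter them leaves at most $k+1$ rooted trees, whose edges are kept by every switching. One of these trees contains two taxa $x_i$ and $x_j$ with $i<j$. Let $y$ be their lowest common ancestor in it, and take the first edge of the path from $y$ to $x_j$. In every embedding, $y$ is the image of $p_i$, and this edge begins the image of $(p_i,p_{i+1})$.
\end{proof}

A \emph{frame} is a directed acyclic graph $G$ with a unique source and at least one edge, with indegrees and outdegrees at most two and total degrees at most three. The two edges entering a vertex of indegree two are coloured $1$ and $2$. Fix an integer $k$. Form the network $\widehat G$ by subdividing each edge $k+3$ times, attaching a new taxon to each subdivision vertex, and attaching a new taxon $z_v$ to each sink $v$. For $c\in\{1,2\}$, let $T_c(G)$ be the tree displayed by the switching of $\widehat G$ that keeps colour $c$. The first $k+2$ taxa on each edge of $G$ form a chain in both trees.

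\begin{lemma}[Forcing]\label{lem:force}
Let $N$ display $T_1(G)$ and $T_2(G)$, and let $r(N)\le k$. Then $r(N)\ge r(G)$. If equality holds, then $N$ consists of disjoint trees $N_v$, $v\in V(G)$, taken in the undirected sense, and of one edge $a_e$ directed from $N_u$ to $N_v$ for each edge $e=(u,v)$ of $G$. The root of $N$ lies in the tree of the source, and $z_v\in N_v$ for each sink $v$.
\end{lemma}

\begin{proof}
Let $a_e$ be the anchor of the chain on $e$, and let $A$ be the set of anchors. They are distinct, because they lie on different spines in one embedding. Let $e=(u,v)$, and consider the embedding of a tree $T_c(G)$ whose switching keeps $e$. It contains a path from the head of $a_e$ to the tail of $a_{e'}$ for each edge $e'$ leaving $v$, or to $z_v$ if $v$ is a sink. It also contains paths from $\rho$ to the tails of the anchors of the edges leaving the source. None of these paths contains an anchor, since each anchor lies on its own spine in this embedding.

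So for each vertex $v$, one component $N_v$ of $N-A$ contains the heads of the anchors of the edges entering $v$ and the tails of the anchors of the edges leaving $v$. It also contains $\rho$ if $v$ is the source, and $z_v$ if $v$ is a sink. Every vertex of $N$ is reachable from $\rho$, so every component of $N-A$ contains $\rho$ or the head of an anchor. Hence every component is some $N_v$. By~\eqref{eq:rank}, $r(N)\ge|E(G)|-|V(G)|+1$, with equality only if the $N_v$ are distinct and have no cycle.
\end{proof}

The \emph{ladder} $\Lambda_m$ is the frame with the directed paths $p_0p_1\cdots p_m$ and $p_0q_1\cdots q_m$ and the \emph{rungs} $(p_i,q_i)$, $1\le i\le m$. The rungs have colour $1$. We have $r(\Lambda_m)=m$.

\begin{lemma}\label{lem:ladder}
The only common clusters of $T_1(\Lambda_m)$ and $T_2(\Lambda_m)$ are the singletons and the whole taxon set.
\end{lemma}

\begin{proof}
Let $Q$ consist of $z=z_{q_m}$ and the taxa on the path $p_0q_1\cdots q_m$, and let $P$ consist of the other taxa. These are the clusters of the two children of the root of $T_2(\Lambda_m)$. So any other common cluster $C$ lies in $P$ or in $Q$, and it contains two sibling leaves of $T_2(\Lambda_m)$.

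If $C\subseteq Q$, one of these leaves is $z$. In $T_1(\Lambda_m)$, the sibling of $z$ is a taxon on the last rung. Hence $C$ meets $P$, a contradiction. If $C\subseteq P$, these leaves are the last two taxa on a rung $(p_i,q_i)$. In $T_1(\Lambda_m)$, a cluster containing both contains the taxa below $q_i$. Hence $C$ meets $Q$, a contradiction.
\end{proof}

\subsection{Four trees on different taxon sets}

We define a frame $G_0$. It has $\kappa$ directed paths $s_{i1}t_{i1}s_{i2}t_{i2}\cdots s_{in}t_{in}y_i$, $1\le i\le\kappa$, called \emph{lanes}. A binary out-tree, the \emph{top tree}, leads from the source to $s_{11},\dots,s_{\kappa1}$. For each $j$ there is a directed path with $c_j$ vertices, called \emph{bus} $j$, whose vertices are \emph{slots}. A binary in-tree leads from $s_{1j},\dots,s_{\kappa j}$ to an edge that enters the first slot of bus $j$. An edge from its last slot enters a binary out-tree that leads to $t_{1j},\dots,t_{\kappa j}$. Colours in $G_0$ are arbitrary.

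Put $m=r(G_0)+1$. Obtain the frame $G$ by adding, for each of the $\kappa b$ slots, a copy of $\Lambda_m$ and an edge from the slot to its source. Put $k=r(G)$, and use this value of $k$ for all chains in this subsection. Let $T_1=T_1(G)$ and $T_2=T_2(G)$, and write $z_i$ for the taxon attached to $y_i$.

For $1\le i\le\kappa$ and $1\le h\le b$, let $I_{ih}$ be a new copy of the taxon set of $\widehat{\Lambda}_m$. We call these sets \emph{units}. The tree $T_3$ is a copy of the top tree in which the $i$-th leaf is replaced by a directed path $u_{i1}\cdots u_{ib}z_i$. The second child of $u_{ih}$ is the root of the tree $T_1(\Lambda_m)$ on $I_{ih}$. The tree $T_4$ is defined in the same way from $T_2(\Lambda_m)$. Only the taxa $z_1,\dots,z_\kappa$ occur in all four trees. Every other taxon occurs in exactly two.

\begin{lemma}\label{lem:complete}
If a packing exists, then some network $N_0$ with $r(N_0)=k$ displays $T_1,\dots,T_4$.
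\end{lemma}

\begin{proof}
List the $b$ slots of the buses in bin $i$ by increasing $j$, and along each bus. Assign the unit $I_{ih}$ to the $h$-th of them. Start from $\widehat G$, and consider the ladder at a slot. On each of its edges, after the taxa already present, attach the taxa that the assigned unit has on this edge. Attach the last taxon of the unit as a sibling of the taxon at the sink of the ladder. This gives $N_0$, which displays $T_1$ and $T_2$. To display $T_3$ or $T_4$, route the path to $z_i$ through bus $j$ if $j$ is in bin $i$, and along lane $i$ otherwise. In all ladders, keep colour $1$ for $T_3$ and colour $2$ for $T_4$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $N$ displays $T_1,\dots,T_4$ and $r(N)\le k$, then $r(N)=k$ and a packing exists.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:force}, $r(N)=k$ and $N$ has the structure described there. For a slot $\sigma$, let $H_\sigma$ be the part of $N$ that corresponds to its ladder. A single edge $a_\sigma$ joins $H_\sigma$ to the rest of $N$, and it is directed into $H_\sigma$. So the taxa of $T_3$ in $H_\sigma$, if there are any, form a cluster of both $T_3$ and $T_4$. By Lemma~\ref{lem:ladder}, $H_\sigma$ contains either all taxa of a unit $I$ or at most one.

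Suppose that no $H_\sigma$ contains all of $I$. Replace each $H_\sigma$ by one of its directed paths from the head of $a_\sigma$ to its taxon of $I$, or by this head alone if it has no such taxon. The resulting network still displays the two trees on $I$, and its reticulation number is $r(G_0)<m$. This contradicts Lemma~\ref{lem:force} for $\Lambda_m$. Hence each unit lies in some $H_\sigma$.

A cluster of $T_3$ that properly contains a unit contains some $z_i$, and $z_i\in N_{y_i}$ lies in no $H_\sigma$. So each $H_\sigma$ contains at most one unit. There are as many units as slots, so each contains exactly one. In particular, the tree $N_\sigma$ of a slot contains no taxon of $T_3$.

Fix an embedding of $T_3$. For an edge $a$ of $N$, let $C(a)$ be the set of taxa whose path from $\rho$ in the embedding uses $a$. It is empty or a cluster of $T_3$. Let $e'=(\sigma,\sigma')$ be an edge between consecutive slots of a bus, and let $e$ be the edge of $G$ that enters $\sigma$. Let $I_{ih}$ be the unit in $H_\sigma$, and let $I'$ be the unit in $H_{\sigma'}$. The tree $N_\sigma$ is entered only by $a_e$ and left only by $a_\sigma$ and $a_{e'}$. Therefore $C(a_e)$ is the disjoint union of $I_{ih}$ and $C(a_{e'})$. Moreover $I'\subseteq C(a_{e'})$, because every path from $\rho$ to $H_{\sigma'}$ uses $a_{e'}$. In a binary tree, two disjoint clusters whose union is a cluster are siblings. Hence
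\[
I'\subseteq C(a_{e'})=I_{i,h+1}\cup\dots\cup I_{ib}\cup\{z_i\}.
\]
Thus all $c_j$ units on bus $j$ have the same first index $i$. Put $j$ into bin $i$. Each bin then has total size $b$.
\end{proof}

\subsection{Completing the taxon sets}

\begin{proof}[Proof of Theorem~\ref{thm:hn}]
We first fix a layout. Order the vertices of $G$ topologically, as follows. The top tree comes first. Then, for $j=1,\dots,n$, come the vertices $s_{ij}$, the in-tree of bus $j$, its slots, its out-tree and the vertices $t_{ij}$. Each slot is followed by its ladder, in the order $p_0,p_1,q_1,p_2,q_2,\dots$. The sinks $y_i$ come last. Each gap of this order is crossed by $O(\kappa)$ edges.

Extend the order to $\widehat G$, and to $N_0$ if a packing exists. Put the subdivision vertices of an edge just before its head, treating colour $1$ before colour $2$, and put each taxon, or pair of sibling taxa, just after its parent. The bound $O(\kappa)$ still holds.

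Let $M$ be the set of taxa of $T_1,\dots,T_4$ other than $z_1,\dots,z_\kappa$. Split it into $\kappa+1$ lists. The list $M_0$ holds the taxa of $T_1$ in $M$, in the order of the layout of $\widehat G$. For $i\ge1$, the list $M_i$ holds $I_{i1},\dots,I_{ib}$ in this order, and each unit is listed in the order of the layout of a ladder. The lists do not depend on a packing. For every packing, each list appears in its own order in the layout of $N_0$.

Put $k^*=k+|M|$. Build a binary tree $\Pi$ by replacing the leaves of a binary tree with $\kappa+1$ leaves by directed paths, one for each list. For each taxon $x$ of the list in turn, the path carries a chain of $k^*+2$ new taxa and then the parent of $x$. It ends in one more new taxon. For $1\le c\le4$, let $T_c^*$ be the tree whose root has two subtrees: $T_c$, and the restriction of $\Pi$ to its taxa outside $T_c$. These four binary trees have the same taxa, and they are computed in polynomial time.

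Let $N$ display $T_1^*,\dots,T_4^*$ with $r(N)\le k^*$, and fix four embeddings. For $x\in M$, let $a_x$ be the anchor of the chain that precedes $x$ in $\Pi$, and let $A$ be the set of these $|M|$ distinct edges. Let $N'$ be the union, over all $c$, of the paths from $\rho$ to the taxa of $T_c$ in the embedding of $T_c^*$. Then $N'$ is a network that displays $T_1,\dots,T_4$, contains $M$ and avoids $A$.

Each $x\in M$ is missing from some $T_c$. The embedding of $T_c^*$ then contains a path from the head of $a_x$ to $x$ that avoids $A$. So the heads of all anchors lie in the component of $N-A$ that contains $N'$, and $N-A$ is connected. By~\eqref{eq:rank},
\[
r(N')\le r(N-A)=r(N)-|M|\le k.
\]
By Lemma~\ref{lem:sound}, $r(N')=k$ and a packing exists. This proves (ii). It also shows that no network displaying the four trees has reticulation number below $k^*$.

Now let a packing exist. Join $N_0$ and $\Pi$ by a new root. For each $x\in M$, merge the two leaves $x$ into a reticulation with child $x$. The resulting network has reticulation number $k+|M|=k^*$. It displays $T_c^*$: send the taxa of $T_c$ to $N_0$, and the other taxa of $M$ to $\Pi$. So it is optimal.

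In the layout of $N_0$, put the new root and the top of $\Pi$ first, and the ends of the paths of $\Pi$ last. Just before each $x\in M$, insert its chain, its parent in $\Pi$ and its reticulation. The order is still topological. Each of the $\kappa+1$ paths of $\Pi$ crosses a gap at most once, so each gap is crossed by $O(\kappa)$ edges. A topological order is a tree extension, so the scanwidth and the treewidth are $O(\kappa)$. Suppressing the vertices with one parent and one child makes the network binary and does not increase these cuts. This proves (i).

Finally, suppose that an algorithm as in the statement exists, where we may take $g$ nondecreasing. Run it on the four trees for the time allowed by the width bound in (i). A packing exists if and only if it stops within this time with the value $k^*$. This would make Unary Bin Packing FPT in $\kappa$.
\end{proof}

The same reduction shows that it is W[1]-hard in $w$ to decide whether four binary trees are displayed by a network of treewidth at most $w$ with at most a given number of reticulations.

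\section{Discussion}\label{sec:disc}

For verification, the polytomies of $T$ do not change the dependence on the width, and those of $N$ matter only when they may be resolved and lie inside a block. Networks of bounded treewidth need not be tree-child, and tree-child networks can have large treewidth. Our algorithms therefore complement those of~\cite{uz} and do not replace them. The constants in the exponent of Theorem~\ref{thm:tw} are large, and we make no claim about its speed in practice. Algorithm~\ref{alg:sw} looks closer to an implementation, since it generates only signatures that actually occur.

Three questions remain. Theorem~\ref{thm:np} leaves the symmetric variant open at treewidth two. Our bound without a tree extension has exponent $s^3\log s$; any constant-factor approximation of scanwidth in $2^{O(s\log s)}|N|^{O(1)}$ time would reduce it to $s\log s$. Finally, the proof of Theorem~\ref{thm:hn} needs two pairs of trees that use the same reticulations for unrelated taxa. It says nothing about two or three trees.

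\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:resolve}]
Let $N'$ be a binary resolution of $N$. For a vertex $v$ of $N$, let $v'$ be the first vertex of its out-tree, the last vertex of its in-tree, or $v$ itself if $v$ was not replaced. A switching $f'$ of $N'$ induces a switching $f$ of $N$: follow $f'$ upwards from $v'$ until an edge of $N$ is met, and keep that edge. Every switching of $N$ arises in this way. The path of $f'(N')$ from the root to a taxon contracts to the path of $f(N)$ to that taxon, and it contains $v'$ if and only if the latter contains $v$. Hence $L_{f'}(v')=L_f(v)$ and $\C_f\subseteq\C_{f'}$. If $\C_{f'}=\C(T')$ for a binary resolution $T'$ of $T$, then the laminar family $\C_{f'}$ contains $\C(T)\cup\C_f$.

Conversely, let $\C(T)\cup\C_f$ be laminar, and extend it to the cluster set of a binary tree $T'$. Then $T'$ is a binary resolution of $T$. Let $v$ have outdegree at least three. The nonempty sets $L_f(c)$ with $f(c)=v$ are clusters of $T'$ that partition $L_f(v)$. Resolve $v$ so that these children are arranged as their clusters are in $T'$, and attach the other children anywhere. Resolve the reticulations arbitrarily, and choose $f'$ to induce $f$. Every nonempty cluster of a vertex of an out-tree is then a cluster of $T'$. The cluster of a vertex of the in-tree of $v$ is $L_f(v)$ or empty. So $\C_{f'}\subseteq\C(T')$. As $N'$ is binary, $\C_{f'}$ is the cluster set of a binary tree, and equality holds.
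\end{proof}

\section{Proofs for Section~\ref{sec:tw}}\label{app:tw}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k\ge2$. A \emph{conflict} is a pair $q=((i,j),(i',j'))$ of non-adjacent vertices with $i<i'$ and $j\ne j'$. Fix an order of the conflicts. The root of $N$ has $k$ children, which start $k$ directed paths, the lanes. Each lane has a first and a second vertex for each conflict in turn, and then a last vertex.

The taxa are $z_i$ and $z_i'$ for $1\le i\le k$, and $x_q$ and $y_q$ for each conflict $q$. Each taxon is the child of its own reticulation. The reticulations of $z_i$ and $z_i'$ have the last vertices of all lanes as parents. For $q=((i,j),(i',j'))$, add a reticulation whose parents are the first vertex for $q$ on lane $j$ and the second vertex for $q$ on lane $j'$. Its child is a tree node $n_q$. The parents of the reticulation of $x_q$ are $n_q$ and the first vertices for $q$ on the lanes other than $j$. The parents of the reticulation of $y_q$ are $n_q$ and the second vertices for $q$ on the lanes other than $j'$. Bags that hold the vertices of two consecutive conflicts, with one extra bag at each end, show that $\tw(N)=O(k)$.

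Assign $x_q$ to row $i$ and $y_q$ to row $i'$. Let $A_i$ consist of $z_i$, $z_i'$ and the taxa assigned to row $i$. The root of $T$ has $k$ subtrees. The $i$-th is a caterpillar on $A_i$ that lists its taxa in the order of the conflicts and ends with the siblings $z_i$ and $z_i'$.

If $\pi$ is a solution, attach all taxa of $A_i$ to lane $\pi(i)$. The taxon $x_q$ needs $n_q$ only if $\pi(i)=j$, and $y_q$ needs it only if $\pi(i')=j'$. These do not both hold, so $N$ displays $T$.

Conversely, let $\C(T)\subseteq\C_f$. Since $A_i\neq X$ contains $z_i$ and $z_i'$, it is the cluster of a vertex on some lane $\pi(i)$. The sets $A_i$ are disjoint, so $\pi$ is a permutation. If $\pi(i)=j$ and $\pi(i')=j'$ for a conflict $q$, then the paths of $f(N)$ to $x_q$ and $y_q$ reach $n_q$ from different lanes, which is impossible. So $\pi$ is a solution. The size of $N$ is polynomial in $k$, and the proposition follows.
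\end{proof}

\section{Proofs for Section~\ref{sec:sym}}\label{app:sym}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
\emph{Separating the blocks.} Let $B$ be a block. Deleting its edges from $N$ leaves one component for each vertex $v$ of $B$. Let $X_v$ be the set of taxa in this component, and let $\rho_B$ be the vertex whose component contains $\rho$. A directed path from $\rho$ into the component of $v\neq\rho_B$ passes through $\rho_B$, follows edges of $B$ to $v$, and then stays in this component. By acyclicity, $\rho_B$ is the unique source of $B$, and all edges of $N$ that enter another vertex of $B$ belong to $B$. Hence a switching of $N$ is an independent choice of a switching of each block.

For a switching $g$ of $B$ and $v\in V(B)$, let $Y_g(v)$ be the union of the sets $X_{v'}$ over the vertices $v'$ reachable from $v$ in $g(B)$. Then $Y_g(\rho_B)=X$, and $L_f(v)=Y_g(v)$ for $v\ne\rho_B$ and every switching $f$ that extends $g$. Every vertex other than $\rho$ is a non-source vertex of one block. So $N$ has a good switching if and only if each block $B$ has a switching $g$ for which all sets $Y_g(v)$ are compatible with $T$. We call such a $g$ good.

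\emph{The gadgets.} Fix $B$. For $v\in V(B)$, the gadget $G_v$ has a new \emph{entry} vertex $\hat v$ and $\delta$ new \emph{hubs}. If $X_v\ne\varnothing$, it also contains the tree $T|_{X_v}$ and an edge from $\hat v$ to its root. This edge and all edges of the tree are subdivided $\delta$ times. The vertex $\hat v$ and the non-taxon vertices of the subdivided tree are called \emph{inner}. Add an edge from every inner vertex to every hub, and from every hub to every later hub. For each child $c$ of $v$ in $B$, add an edge to $\hat c$ from every inner vertex and every hub of $G_v$. The union of the gadgets is a network $H$ on $X$ of polynomial size. We claim that $H$ softly displays $T$ if and only if $B$ has a good switching.

Let $f$ be a switching of $H$ with $\C(T)\subseteq\C_f$. Put $g(c)=v$ if $f(\hat c)$ lies in $G_v$. Every vertex of $G_v$ other than $\hat v$ has all its parents in $G_v$, so $L_f(\hat v)=Y_g(v)$. As $\C_f$ is laminar, $g$ is good.

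Conversely, let $g$ be good, and consider $v$ with $Y_g(v)\neq\varnothing$. For each child $c$ with $g(c)=v$ and $Y_g(c)\ne\varnothing$, choose a taxon $x_c\in Y_g(c)$. Let $T_v$ be the restriction of $T$ to $X_v$ and these at most $\delta$ taxa. We embed $T_v$ into $H$, sending $x_c$ to $\hat c$.

The vertices of $T_v$ that have a descendant in $X_v$ form a subdivision of $T|_{X_v}$, possibly with a path above its root. Each additional vertex has a child with only taxa $x_c$ below it. So there are at most $\delta$ additional vertices, and we send them to subdivision vertices of $G_v$ in the right order. The other non-leaf vertices of $T_v$ have only taxa $x_c$ below them. There are fewer than $\delta$ of them, and we send them to hubs, parents before children. The remaining edges of $T_v$ are then edges of $H$. If $X_v=\varnothing$, we add the edge from $\hat v$ to the image of the root of $T_v$.

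Keep the edges of these embeddings and of all subdivided trees. Let every other hub keep the entry of its gadget, and let every other non-root entry $\hat c$ keep the entry of $G_{g(c)}$. This is a switching $f$ of $H$ with $L_f(\hat v)=Y_g(v)$ for all $v$.

Let $C\in\C(T)$, and let $v$ be the lowest vertex of $g(B)$ with $C\subseteq Y_g(v)$. If $g(c)=v$, then $Y_g(c)$ is compatible with $T$ and does not contain $C$. So it is contained in $C$ or disjoint from $C$. Thus $C$ is the union of $C\cap X_v$ and of the sets $Y_g(c)$ with $x_c\in C$. The taxa of $T_v$ in $C$ form a cluster of $T_v$, and the image $y$ of the corresponding vertex has $L_f(y)=C$. This proves the claim.

\emph{The width.} Let $W_v$ consist of $\hat v$, the hubs of $G_v$, and the entries $\hat c$ of the children of $v$ in $B$. Then $|W_v|\le2\delta+1$. In a tree decomposition of $B$ of width at most $w$, replace each vertex $v$ by $W_v$. The entry $\hat c$ then occurs in the bags that contained $c$ or a parent of $c$, and these form a connected set. For each $v$ with $X_v\neq\varnothing$, take a decomposition of width one of the subdivided tree of $G_v$, add $W_v$ to all its bags, and attach it to a bag that contained $v$. This shows that $\tw(H)<(2\delta+1)(w+1)$. Applying Theorem~\ref{thm:tw} to the network $H$ of each block gives the stated running time.
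\end{proof}

\end{document}
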